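# Non-mixing Kochergin flows on surfaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** On every closed orientable surface of genus at least 2 we construct a real-analytic area preserving flow that has a degenerate saddle, is uniquely ergodic, and is not mixing. More generally, when two simple saddles are present, a Baire generic flow is not mixing and has purely singular spectrum, however degenerate its other saddles are.

## 1 Introduction

### 1.1 Degenerate saddles and mixing

A smooth area preserving flow on a closed oriented surface is given locally by a Hamiltonian $H$. A *saddle* is an isolated critical point of $H$ that is not a local extremum. It is *simple* if the Hessian is non-degenerate, and *degenerate* otherwise. The basic degenerate examples, in a complex coordinate $w$, are

- the *multi-saddles* $H=\operatorname{Re}w^d$ with $d\ge3$;
- the *stopping points* $H=|w|^{d-1}\operatorname{Re}w$ with $d\geq 3$ odd.

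An orbit on the level $H=x$ needs a time of order $|\log|x||$ to pass a simple saddle, and of order $|x|^{-1+2/d}$ to pass one of these degenerate saddles. On a quasi-minimal component the flow is therefore a special flow above an interval exchange transformation (IET), under a roof with logarithmic or power singularities. Our terminology follows [FKU].

**Definition 1.** A *Kochergin flow* is a smooth area preserving flow with finitely many fixed points, all of them saddles and at least one of them degenerate. It is *uniquely ergodic* if normalized area is the only invariant probability measure giving no mass to the fixed points.

The main known results on these flows are the following.

1) Kochergin [Ko] constructed mixing examples in every genus $g\ge1$. His theorem, in the form recalled in [KR, §2.1], gives mixing above an ergodic IET when the roof has power singularities *at the discontinuities of the IET*.

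2) On the torus, Fayad, Forni and Kanigowski [FFK] proved countable Lebesgue spectrum for a sufficiently strong stopping point and almost every rotation number. Kanigowski and Ravotti [KR] proved mixing of all orders for one stopping point and every irrational rotation number.

3) Kanigowski, Okunev and Zelada [KOZ] proved weak mixing on each quasi-minimal component for every flow with finitely many fixed points, at least one, that is analytic at its saddles. They point out that general degenerate saddles had not been studied systematically before.

Kochergin's theorem is often summarized by saying that a single degenerate saddle forces mixing; see for instance [Ul, Introduction] and [FKZ, §1.2]. But if simple saddles are also present, the roof is only logarithmic at some discontinuities, and the hypothesis in 1) fails. Whether mixing survives is then a separate question. We answer it in the negative.

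**Theorem 1.** *For every $g\ge2$ there is a real-analytic Kochergin flow on the closed orientable surface of genus $g$ that has no saddle connections, is uniquely ergodic, is not mixing, and has purely singular spectrum. Its fixed points are two simple saddles and one degenerate saddle. For $g=2$ the latter is a stopping point of any prescribed odd degree $d\ge3$. For $g\ge3$ it is a multi-saddle with $4g-6$ separatrices.*

In fact no analytic saddle, and no finite combination of them, forces mixing.

**Theorem 2.** *Let $H_1,\dots,H_p$, $p\geq1$, be germs of real-analytic Hamiltonians with a saddle at the origin. There is a $C^\infty$ area preserving flow on a closed orientable surface that has no saddle connections, is uniquely ergodic, is not mixing, and has purely singular spectrum. Its fixed points are two or three simple saddles, together with $p$ points near which the flow is given by $H_1,\dots,H_p$.*

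Both results follow from Theorem A in Section 2, which shows that this behavior is generic in the sense of Baire.

### 1.2 The place of the result in the global picture

Three classes of roofs are usually distinguished.

- Under symmetric logarithmic singularities, almost every flow is non-mixing [Ul] and has singular spectrum [FKU]. Chaika and Wright [CW] found mixing exceptions.
- Under asymmetric logarithmic singularities, almost every flow is mixing [Ra]. Fayad, Kanigowski and Zelada [FKZ] found a non-mixing exception.
- Roofs with at least one power singularity were thought to have no exceptions.

Theorem 1 shows that the third class has exceptions too. They are weakly mixing by [KOZ], so the conclusion of that paper cannot be improved to mixing by assuming that some saddle is degenerate.

It is suggested in [FKU] that sufficiently strong degenerate saddles lead to absolutely continuous spectrum in higher genus. By Theorem A, such a statement cannot hold for all flows, or for topologically generic ones, whatever the strength of the saddle. We make no claim about Lebesgue almost every flow.

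### 1.3 The construction

The idea comes from [FKZ]. There, a uniquely ergodic IET is approximated by non-minimal ones through the slit construction of Veech, Katok and Sataev, which was also used in [CW]. A parameter is then tuned so that the leading contributions to the shear cancel on an almost invariant set.

We approximate by flows in which two saddle connections, both joining the same two simple saddles, cut off a torus $U$ of almost full area. The degenerate saddles lie outside $U$. They remain close to its long boundary, and so they still shear the orbits in $U$. However, their effect on the rigidity times of $U$ reduces to one number: the difference $L$ between the renormalized travel times along the two boundary connections.

Now move one degenerate saddle sideways. As it approaches one connection $L$ tends to $+\infty$, and as it approaches the other $L$ tends to $-\infty$. Thus $L=0$ at some position, and only a very small displacement is needed. There the roof on $U$ is a symmetric logarithm plus an absolutely continuous function, and its Birkhoff sums satisfy a bound that does not depend on the approximation. A category argument passes this bound to uniquely ergodic flows.

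Our construction needs two simple saddles, while Kochergin's theorem applies when all singularities are of power type. One case remains.

**Question 1.1.** Is an ergodic Kochergin flow with exactly one simple saddle, all other fixed points being multi-saddles or stopping points, always mixing?

## 2 Families of flows with prescribed saddles

Let $M$ be a smooth closed oriented surface of genus $g\ge2$. Let $\Omega$ be a smooth area form and $\mu$ the associated probability measure. Let $\Sigma=\{z_1,\dots,z_m\}\subset M$ with $m\ge3$. We fix a smooth closed complex 1-form $\omega_0$ on $M\setminus\Sigma$ with the following properties.

- **(H1)** The local primitives of $\omega_0$ are orientation preserving local diffeomorphisms into $\mathbb C$.
- **(H2)** Near $z_i$ we have $\omega_0=d\zeta_i$, where $\zeta_i(z_i)=0$ and $\zeta_i$ is a covering of a disc, of degree $k_i+1\ge1$, branched at most at $z_i$. The function $\operatorname{Re}\zeta_i$ is smooth and has a critical point at $z_i$.
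- **(H3)** The critical points $z_1$ and $z_2$ are non-degenerate. In particular $k_1=k_2=1$.

Thus $(M,\omega_0)$ is a translation surface in the stratum $\mathcal H(k_1,\dots,k_m)$. A point with $k_i=0$ is a marked point.

Put $N=2g+m-1$. Let $\xi_1,\dots,\xi_N$ be smooth closed real 1-forms whose classes form a basis of $H^1(M,\Sigma;\mathbb R)$. We assume one of the following.

- **(U1)** Every $\xi_j$ vanishes near $\Sigma$.
- **(U2)** Near each $z_i$ there is a smooth coordinate $w$ in which $\zeta_i=w^{d_i}$ with $d_i\geq2$, or $\zeta_i=w|w|^{d_i-1}$ with $d_i\geq3$ odd, and in which every $\xi_j$ is $O(|w|^{d_i})$.

For $a\in\mathbb R^N$ let $(\phi^a_t)$ be the flow of the vector field $X_a$ defined by
$$\iota_{X_a}\Omega=-\eta_a,\qquad \eta_a=\operatorname{Re}\omega_0+\sum_j a_j\xi_j .$$
Write $K^a_t\psi=\psi\circ\phi^a_t$ for $\psi\in L^2(\mu)$. For a probability measure $P$ on $\mathbb R$, write $K^a_P=\int K^a_s\,dP(s)$.

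**Theorem A.** *Let $B\subset\mathbb R^N$ be a sufficiently small open ball centered at $0$. For a residual set of $a\in B$ the following hold.*

*(i) There are times $t_n\to\infty$ and a probability measure $P$ with a finite exponential moment such that $K^a_{t_n}\to K^a_P$ in the weak operator topology. Consequently $(\phi^a_t)$ is not mixing, has purely singular spectrum, and is spectrally disjoint from every mixing flow.*

*(ii) The flow $(\phi^a_t)$ has no saddle connections and is uniquely ergodic.*

### 2.1 The flat structures

For $a,b\in B$ consider the form $\omega_0+\sum_j(a_j+ib_j)\xi_j$. We denote its class in $H^1(M,\Sigma;\mathbb C)$ by $v$, and the form itself by $\omega_v$. These classes fill an open set $\mathcal B\cong B\times B$. Note that $\operatorname{Re}\omega_v=\eta_a$.

If $B$ is small, $\omega_v$ satisfies (H1)–(H3) with the same $k_i$. Away from $\Sigma$ this follows by compactness, and under (U1) there is nothing else to check. Under (U2), the differential of $\zeta_i$ has smallest singular value at least $|w|^{d_i-1}$, so a small perturbation of order $|w|^{d_i}$ preserves (H1). The new primitive is $\zeta_i+O(|w|^{d_i+1})$. It has an isolated zero at $z_i$ with the same winding number, which gives (H2). The Hessians at $z_1,z_2$ are unchanged, which gives (H3).

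The translation surfaces $M_v=(M,\omega_v)$ depend continuously on $v$ and have periods $v$. So $v\mapsto M_v$ is a chart of period coordinates. In a flat coordinate $x+iy$ on $M_v$ we have
$$\Omega=\rho\,dx\wedge dy,\qquad X_a=\rho^{-1}\partial_y,\qquad\rho>0 .$$
Hence $(\phi^a_t)$ is a time change of the vertical flow of $M_v$, and its set of fixed points is $\Sigma$.

### 2.2 Deduction of Theorems 1 and 2

*Proof of Theorem 1.* Take a translation surface in $\mathcal H(1,1,2g-4)$. Near a zero of order $k\ge1$ use the coordinate $w$ with $\zeta=w^{k+1}$. If $g=2$, use near the marked point the coordinate with $\zeta=w|w|^{d-1}$. Together with the flat charts, these coordinates make $M$ a real-analytic surface and $\omega_0$ an analytic form on $M$.

By [Mo], $M$ embeds analytically in a Euclidean space. Let $\Omega$ be the area form of the induced metric. Each class in $H^1(M;\mathbb R)$ has a harmonic representative, which is analytic. Restrictions of polynomials realize any prescribed finite jets at the points of $\Sigma$. Adding their differentials, we can represent any class in $H^1(M,\Sigma;\mathbb R)$ by an analytic closed form that is $O(|w|^{d_i})$ at each $z_i$. Thus (U2) holds with analytic forms $\xi_j$. The flows $(\phi^a_t)$ are then analytic, the leading terms of the Hamiltonian at $\Sigma$ do not depend on $a$, and Theorem A applies. ∎

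*Proof of Theorem 2.* Let $H$ be one of the germs, with $H(0)=0$, and let $X$ be its vector field. By analyticity, the zero set of $H$ in a small disc consists of finitely many arcs from the origin to the boundary. Each arc is part of an orbit. A closed orbit in the disc would surround a local extremum of $H$, and there is none. So the origin is the only complete orbit in the disc.

By the existence of smooth Lyapunov functions for isolated invariant sets [WY], there is a function $W$ near the origin with $W(0)=0$ and $XW>0$ elsewhere. The map $\zeta=H+iW$ is an orientation preserving local diffeomorphism off the origin. On each of the arcs above, $W$ is strictly monotone and tends to $0$ at the origin, so it does not vanish. Hence the origin is an isolated zero of $\zeta$, and $\zeta$ is a branched covering near it, of some degree $k+1$.

Take a translation surface with cone points of the orders $k$ so obtained, and with two or three further simple zeros, so that the sum of the orders is even. At the former points, define the smooth structure and the area form by the given germs, through the maps $\zeta$. At the latter use $\zeta=w^2$. Extend the area form to $M$, choose forms satisfying (U1), and apply Theorem A. ∎

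## 3 Criterion for absence of mixing

### 3.1 Two estimates for ergodic sums

Let $\mathbb T=\mathbb R/\mathbb Z$, let $\alpha$ be irrational with denominators $(q_n)$, and put $S_qF(x)=\sum_{j<q}F(x+j\alpha)$. We use two classical inequalities.

**Denjoy–Koksma inequality.** If $F$ has bounded variation on $\mathbb T$, then $|S_{q_n}F-q_n\int F|\le\operatorname{Var}F$.

**Zygmund's inequality** [Zy, Ch. VII, §2]. If $u$ is real, $|u|\le1$, and $\tilde u$ is its conjugate function, then $\int_{\mathbb T}e^{\lambda|\tilde u|}\le2/\cos\lambda$ for $0\le\lambda<\pi/2$.

Set
$$\ell(x)=-\log|2\sin\pi x|=\sum_{k\ge1}\frac{\cos2\pi kx}{k}.$$

**Lemma 3.1.** *For every irrational $\alpha$:*

*(a) if $G$ is absolutely continuous on $\mathbb T$, then $S_{q_n}G-q_n\int G\to0$ uniformly;*

*(b) $\int_{\mathbb T}\exp(|S_{q_n}\ell|/6)\le4$ for every $n$.*

*Proof.* (a) A trigonometric polynomial of mean zero has the form $\Gamma(\cdot+\alpha)-\Gamma$ with $\Gamma$ continuous. Its sums are $\Gamma(\cdot+q_n\alpha)-\Gamma$, which tend to $0$. Trigonometric polynomials approximate $G$ in variation, so the Denjoy–Koksma inequality gives the general case.

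(b) The function $\beta(x)=\pi(\frac12-\{x\})=\sum_{k\geq1} k^{-1}\sin2\pi kx$ has mean zero and variation $2\pi$. Its conjugate is $-\ell$. Hence $u=S_{q_n}\beta/2\pi$ satisfies $|u|\le1$ and $\tilde u=-S_{q_n}\ell/2\pi$. Apply Zygmund's inequality with $\lambda=\pi/3$. ∎

### 3.2 Weak limits of the Koopman operators

Weak limits of the following kind were used for special flows by Frączek and Lemańczyk [FL], and with exponential tails in [CFKU]. We include the argument.

**Proposition 3.2.** *Suppose $t_n\to\infty$ and $K^a_{t_n}\to K^a_P$ weakly, where $P$ has a finite exponential moment. Then every spectral measure of $(\phi_t^a)$ is singular with respect to every finite measure $\nu$ whose Fourier transform vanishes at infinity. In particular, the consequences listed in Theorem A(i) hold.*

*Proof.* Let $\sigma$ be a spectral measure. On the corresponding cyclic space, the hypothesis says that
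$$\int e^{it_n\lambda}h(\lambda)\,d\sigma(\lambda)\longrightarrow\int\widehat P\,h\,d\sigma\qquad(h\in L^2(\sigma)),$$
where $\widehat P(\lambda)=\int e^{is\lambda}dP(s)$. Write the part of $\sigma$ that is absolutely continuous with respect to $\nu$ as $\mathbf 1_Z\sigma$, and take $h=\mathbf 1_Z\overline{\widehat P}$. Since $h\sigma\ll\nu$, the left side tends to $0$. So $\widehat P=0$ almost everywhere for $\mathbf 1_Z\sigma$.

The function $\widehat P$ is real-analytic and $\widehat P(0)=1$, so it has countably many zeros. By Wiener's lemma, $\nu$ has no atoms. Hence $\mathbf 1_Z\sigma=0$.

For the last assertion, take for $\nu$ a Gaussian measure, or the spectral measure of a mean-zero function under a mixing flow. ∎

For $c>0$ let $\mathcal P_c$ be the set of probability measures on $\mathbb R$ with $\int e^{|s|/(6c)}dP(s)\le4$. It is compact in the weak topology.

**Proposition 3.3.** *Fix $c>0$. Suppose that for every $\delta>0$ there is a dense set of $a\in B$ admitting a set $U$ with $\mu(U)>1-\delta$, times $t_n\to\infty$, and $P\in\mathcal P_c$, such that*
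$$\int_U(K^a_{t_n}\psi)\,\bar\chi\,d\mu\longrightarrow\int_U(K^a_P\psi)\,\bar\chi\,d\mu\qquad\text{for all }\psi,\chi\in C(M).\tag{3.1}$$
*Then Theorem A(i) holds for a residual set of $a\in B$.*

*Proof.* Choose continuous functions $\psi_1,\psi_2,\dots$ with $|\psi_i|\le1$ and with dense span in $L^2(\mu)$. The formula
$$\operatorname{dist}(A,A')=\sum_{i,j\ge1}2^{-i-j}\,|\langle(A-A')\psi_i,\psi_j\rangle|$$
metrizes the weak topology on contractions. Let $\mathcal O_k$ be the set of $a\in B$ such that $\operatorname{dist}(K^a_t,K^a_P)<1/k$ for some $t>k$ and some $P\in\mathcal P_c$.

For fixed $t$ and $P$ this distance is continuous in $a$, so $\mathcal O_k$ is open. If (3.1) holds, then $\limsup_n\operatorname{dist}(K^a_{t_n},K^a_P)\le2\delta$. Taking $\delta<1/(2k)$ shows that $\mathcal O_k$ is dense.

For $a\in\bigcap_k\mathcal O_k$ we get $t_k>k$ and $P_k\in\mathcal P_c$ with $\operatorname{dist}(K^a_{t_k},K^a_{P_k})\to0$. Along a subsequence, $P_k\to P\in\mathcal P_c$, and then $K^a_{P_k}\to K^a_P$ weakly. Proposition 3.2 gives the rest. ∎

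## 4 The flow on a slit torus

### 4.1 Passing a simple saddle

Fix $a_0\in B$ and $i\in\{1,2\}$. We apply the Morse lemma with parameters. For $a$ near $a_0$ it gives coordinates $(u_1,u_2)$ centered at $z_i$, smooth in $a$, such that $\eta_a=d(u_1u_2)$ on a square
$$Q_i=\{|u_1|,|u_2|\le r_0\}.$$
We take the two squares small and disjoint. Write $\Omega=\pm\varrho\,du_1\wedge du_2$ with $\varrho>0$.

The number $c_i=\varrho(0)$ is the inverse of the positive eigenvalue of $DX_a(z_i)$. It does not depend on $a$. From now on,
$$c=c_1+c_2 .$$

**Lemma 4.1.** *The time needed to cross a given quadrant of $Q_i$ along $|u_1u_2|=h$ is $-c_i\log h+R(h)$. The function $R$ is absolutely continuous on $[0,r_0^2]$, and $R(0)$ depends continuously on $a$.*

*Proof.* By symmetry, consider the first quadrant. The time is $\int_{h/r_0}^{r_0}\varrho(u,h/u)\,du/u$. Write
$$\varrho=c_i+u_1\varrho_1(u_1)+u_2\varrho_2(u_2)+u_1u_2\varrho_3(u_1,u_2)$$
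with smooth $\varrho_j$. Then
$$R(h)=2c_i\log r_0+\int_{h/r_0}^{r_0}(\varrho_1+\varrho_2)(u)\,du+h\int_{h/r_0}^{r_0}\varrho_3(u,h/u)\,\frac{du}{u}.$$
Differentiation gives $R'(h)=O(1+|\log h|)$, which is integrable. Also $R(0)=2c_i\log r_0+\int_0^{r_0}(\varrho_1+\varrho_2)$, which is continuous in $a$. ∎

### 4.2 The roof function

**Definition 2.** Let $\sigma^+,\sigma^-$ be two saddle connections of a translation surface, with the same holonomy, joining $z_1$ and $z_2$. A component $U$ of their complement is a *slit torus* if it is translation isomorphic to a flat torus minus a closed straight segment, the two sides of which are $\sigma^+$ and $\sigma^-$. It is *vertical* if this segment is vertical. It is *irrational* if no non-zero period of the torus is parallel to the segment.

All points of $\Sigma$ other than $z_1,z_2$ lie in $V=M\setminus\overline U$.

Suppose that $U\subset M_v$ is vertical. Then $U$ is invariant under $(\phi^a_t)$. Orient $\sigma^\pm$ upward, and name them so that $U$ lies **to the right of $\sigma^+$ and to the left of $\sigma^-$**. Remove from $\sigma^\pm$ its initial and final arcs, which are half-axes of the squares $Q_1,Q_2$. Let $\tau^\pm$ be the time that $(\phi^a_t)$ takes to traverse what remains.

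**Lemma 4.2.** *Let $U\subset M_v$ be a vertical irrational slit torus. There is a smooth closed transversal $p:\mathbb T\to U$ over which $(\phi^a_t)|_U$ is the special flow above an irrational rotation, under a roof*
$$f(x)=c\,\ell(x)+L\{x\}+G(x),\tag{4.1}$$
*with $G$ absolutely continuous on $\mathbb T$. Moreover*
$$L=\tau^--\tau^++\mathcal R,\tag{4.2}$$
*where $\mathcal R$ is a signed sum of the four numbers $R(0)$ of Lemma 4.1 that belong to the quadrants of $U$ adjacent to $\sigma^\pm$.*

*Proof.* Close the slit to obtain a flat torus $E$. Extend the slit at both ends by the half-axes of $Q_1$ and $Q_2$ that prolong it in $U$. The result is a vertical segment $J\subset E$.

Since $U$ is irrational, $E$ has primitive periods with arbitrarily small real part $\Delta>0$. A closed geodesic with such a period cuts $E$ into a cylinder, which vertical segments cross in length $\operatorname{area}(E)/\Delta$. For small $\Delta$ this exceeds the length of $J$, and we can translate the geodesic so that it misses $J$.

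Parametrize the geodesic by $p:\mathbb T\to U$ with $p^*\eta_a=\Delta\,dx$, and let $p(0)$ be the point whose orbit runs into the slit before returning. The first return map is an irrational rotation. The return time $f$ is smooth on $\mathbb T\setminus\{0\}$.

For small $x\ne0$, the orbit of $p(x)$ up to its return has five pieces:

1. It follows an incoming separatrix up to the square at the lower end of the slit.
2. It crosses a quadrant of that square at the level $h=\Delta|x|$.
3. It follows $\sigma^+$ if $x>0$, and $\sigma^-$ if $x<0$.
4. It crosses a quadrant of the other square, again at the level $h=\Delta|x|$.
5. It follows an outgoing separatrix back to the transversal.

The durations of pieces 1 and 5 are smooth across $x=0$. The duration of piece 3 is smooth up to $0$ on each side, with limits $\tau^\pm$. Lemma 4.1 applies to pieces 2 and 4.

It follows that $f-c\ell$ is absolutely continuous on $(0,1)$ and has finite limits at both ends. The difference of these limits is
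$$L=\lim_{x\downarrow0}\big(f(-x)-f(x)\big),$$
and it is given by (4.2). Subtracting $L\{x\}$ removes the jump and gives (4.1). ∎

The number $L$ is the principal value of $\int_{\mathbb T}f'$, that is, the mean shear on $U$. We call a vertical irrational slit torus **balanced** if $L=0$.

### 4.3 Weak limits on a balanced torus

**Lemma 4.3.** *If $U\subset M_v$ is a balanced slit torus, then (3.1) holds for some $t_n\to\infty$ and some $P\in\mathcal P_c$.*

*Proof.* Let $\alpha$ be the rotation number from Lemma 4.2. Put $t_n=q_n\int f$ and $F_n=S_{q_n}f-t_n$. Since $L=0$ and $\int\ell=0$, Lemma 3.1(a) gives
$$F_n=c\,S_{q_n}\ell+o(1)\quad\text{uniformly}.$$

Let $\Lambda_n$ be the image of Lebesgue measure under $x\mapsto(x,-F_n(x))\in\mathbb T\times\mathbb R$. By Lemma 3.1(b) these measures are tight. Pass to a subsequence converging to $\Lambda$. The second marginal $P$ of $\Lambda$ lies in $\mathcal P_c$, again by Lemma 3.1(b). Furthermore,
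$$F_n(x+\alpha)-F_n(x)=f(x+q_n\alpha)-f(x)\longrightarrow0\quad\text{in measure}.$$
Thus $\Lambda$ is invariant under $(x,s)\mapsto(x+\alpha,s)$, and therefore $\Lambda=\mathrm{Leb}\otimes P$.

Write $\phi_t=\phi^a_t$. In the coordinates $\phi_y\,p(x)$, $0\le y<f(x)$, the measure $\mu|_U$ equals $C\,dx\,dy$ for a constant $C$. We have
$$\phi_{t_n}\phi_y\,p(x)=\phi_{y-F_n(x)}\,p(x+q_n\alpha).$$
Given $\psi,\chi\in C(M)$, define
$$\Psi(x,s)=C\int_0^{f(x)}\psi(\phi_{y+s}\,p(x))\,\overline{\chi(\phi_y\,p(x))}\,dy .$$
We claim that
$$\int_U(K^a_{t_n}\psi)\,\bar\chi\,d\mu=\int\Psi\,d\Lambda_n+o(1).$$
The claim amounts to replacing $p(x+q_n\alpha)$ by $p(x)$. Where $f(x)$ and $|F_n(x)|$ are below a fixed bound, the error tends to $0$ by uniform continuity. The remaining $x$ contribute arbitrarily little when the bound is large, because $f\in L^1$ and $(F_n)$ is tight.

The function $\Psi$ is continuous off $\{0\}\times\mathbb R$ and is bounded by a multiple of $f(x)$. Every $\Lambda_n$ has Lebesgue measure as its first marginal. Hence
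$$\int\Psi\,d\Lambda_n\longrightarrow\int\Psi\,d\Lambda=\int_U(K^a_P\psi)\,\bar\chi\,d\mu .\qquad∎$$

The function $G$ in (4.1) may have enormous variation, because of the degenerate saddles near $\partial U$. This affects how large $n$ must be taken. It does not affect the set $\mathcal P_c$.

## 5 Proof of Theorem A

The remaining ingredient is the following statement, which is proved in the next two sections.

**Proposition B.** *For every $\delta>0$, the set of $v\in\mathcal B$ such that $M_v$ contains a balanced slit torus $U$ with $\mu(U)>1-\delta$ is dense in $\mathcal B$.*

*Proof of Theorem A.* The projection $v\mapsto a$ maps dense subsets of $\mathcal B$ to dense subsets of $B$. So Proposition B and Lemma 4.3 verify the hypothesis of Proposition 3.3, with $c=c_1+c_2$. This proves (i). Item (ii) is Proposition 8.1. ∎

## 6 Choice of the position of the third saddle. Proof of Proposition B

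We start from slit tori that need not be balanced.

**Proposition C.** *For Lebesgue almost every $v_0\in\mathcal B$, the surface $M_{v_0}$ has no vertical saddle connection, and for every $\delta'>0$ there is a sequence $v_j\to v_0$ with the following property. Each $M_{v_j}$ contains a vertical irrational slit torus occupying a proportion greater than $1-\delta'$ of the flat area, and the lengths of the slits tend to infinity.*

*Proof of Proposition B.* Fix $\delta>0$, a point $v_0$ as in Proposition C, and a compact neighborhood $\mathcal N\subset\mathcal B$ of $v_0$. It suffices to find a parameter in $\mathcal N$ with the required property. Put $z=z_3$. Shrinking $\mathcal N$, we may assume the following for all $v\in\mathcal N$.

- The squares $Q_1,Q_2$ are defined and miss a fixed neighborhood $O$ of $z$.
- For a fixed $r>0$, the closed flat ball of radius $r$ around $z$ contains no other point of $\Sigma$. Its interior $D$ is a cyclic cover of the disc $\{|x+iy|<r\}$, branched at most over $0$.

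Choose a neighborhood of $\Sigma$ of $\mu$-measure less than $\delta/2$. Outside it, $\mu$ is bounded by a constant times normalized flat area, uniformly for $v\in\mathcal N$. So there is $\delta'>0$ such that, for all $v\in\mathcal N$, a set of flat proportion less than $\delta'$ has $\mu$-measure less than $\delta$. We apply Proposition C with this $\delta'$.

Let $\mathbf e\in H^1(M,\Sigma;\mathbb R)$ be the class that assigns to a relative cycle $\gamma$ the coefficient of $z$ in $\partial\gamma$. Choose $\varepsilon\in(0,r)$ such that $v+s\mathbf e\in\mathcal N$ whenever $|v-v_0|\le\varepsilon$ and $|s|\le\varepsilon$.

*Step 1: the slit passes on both sides of $z$.* Since $M_{v_0}$ has no vertical saddle connection, each of its vertical separatrices is dense [Ke]. So there is $\ell_0$ such that every outgoing separatrix of $z_1$ or $z_2$ meets, within length $\ell_0$, both the part of $D$ over $\{0<x<\varepsilon\}$ and the part over $\{-\varepsilon<x<0\}$. This remains true for $v$ close to $v_0$.

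Take $v=v_j$ with $j$ so large that this holds, that $|v-v_0|\le\varepsilon$, and that the slit is longer than $\ell_0$. Let $U$, $V$ and $\sigma^\pm$ be the corresponding objects.

The set $\sigma^+\cup\sigma^-$ meets $D$ in finitely many chords. Each lies over a line $x=\mathrm{const}$, and the constant is not $0$, since $\sigma^\pm$ do not contain $z$. Let $r_+$ be the least positive constant and $-r_-$ the greatest negative one. Then $0<r_\pm<\varepsilon$.

The part of $D$ over $\{-r_-<x<r_+\}$ is connected, contains $z$, and misses $\sigma^\pm$. Hence it lies in $V$. A chord over $x=r_+$ therefore has $V$ on its left, and a chord over $x=-r_-$ has $V$ on its right. By our naming convention,
$$\text{chords over }x=r_+\text{ belong to }\sigma^+,\qquad\text{chords over }x=-r_-\text{ belong to }\sigma^-.\tag{6.1}$$

*Step 2: moving $z$.* For real $s$ with $|s|\le\varepsilon$, replace $D$ by the cyclic cover of the same disc, of the same degree, branched over $s$ instead of $0$. The two covers are identified over the complement of the segment from $0$ to $s$. If $k_3=0$, we simply move the marked point. This is the usual horizontal deformation of relative periods. It gives a continuous path in the stratum with periods $v+s\mathbf e$, so the new surface is $M_{v+s\mathbf e}$.

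The surgery changes nothing outside the preimage of the segment from $0$ to $s$. By (6.1) we obtain:

- $\sigma^-$ remains a vertical saddle connection of the same length for $-r_-<s\le r_+$;
- $\sigma^+$ remains a vertical saddle connection of the same length for $-r_-\le s<r_+$;
- for $-r_-<s<r_+$, the set $U$ remains a vertical irrational slit torus with the same flat proportion, so $\mu(U)>1-\delta$.

*Step 3: the mean shear changes sign.* Let $\tau^\pm(s)$ and $L(s)$ be the quantities of Section 4 for the parameter $v+s\mathbf e$. On the intervals listed above, the part of $\sigma^\pm$ that defines $\tau^\pm$ is a compact orbit segment in $M\setminus\Sigma$ that varies continuously with $s$. Thus $\tau^-$ is continuous on $(-r_-,r_+]$, and $\tau^+$ is continuous on $[-r_-,r_+)$. By Lemma 4.1, the term $\mathcal R$ in (4.2) is continuous on $[-r_-,r_+]$.

In $M_{v+s\mathbf e}$, the flat distance from $z$ to $\sigma^+$ is at most $r_+-s$. As $s\uparrow r_+$, the connection $\sigma^+$ therefore contains points that converge to $z$ in $M$. The vector fields are uniformly Lipschitz and vanish at $z$, so the time these points need to leave $O$ tends to infinity. This time is counted in $\tau^+$, because $O$ misses the squares. Hence $\tau^+(s)\to\infty$ as $s\uparrow r_+$. In the same way, $\tau^-(s)\to\infty$ as $s\downarrow-r_-$.

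By (4.2), $L$ is continuous on $(-r_-,r_+)$, and
$$\lim_{s\downarrow-r_-}L(s)=+\infty,\qquad\lim_{s\uparrow r_+}L(s)=-\infty .$$
So $L(s)=0$ for some $s$ in this interval. The parameter $v+s\mathbf e\in\mathcal N$ is as required. ∎

## 7 Proof of Proposition C

We regard the points of $\Sigma$ as labelled. Let $\mathcal C$ be the connected component of the labelled stratum that contains the surfaces $M_v$, and let $\mathcal C_1$ be its unit area locus. Put $g_t=\operatorname{diag}(e^t,e^{-t})$. We use two theorems.

- (Kontsevich–Zorich [KZ].) An unlabelled stratum of Abelian differentials with a zero of order one is connected. Adding marked points does not change this.
- (Masur [Ma1], Veech [V1, V2].) The flow $g_t$ on $\mathcal C_1$ is ergodic for a finite invariant measure in the Lebesgue class.

**Lemma 7.1.** *For every $\delta'\in(0,1)$, the set $\mathcal W_{\delta'}$ of surfaces in $\mathcal C_1$ containing a slit torus of area greater than $1-\delta'$, with slit shorter than $1$, is open and non-empty.*

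*Proof.* Under a small deformation, two homologous saddle connections persist and keep equal holonomies. The areas of the pieces vary continuously. So the set is open.

Take a surface of genus $g-1$ in $\mathcal H(k_3,\dots,k_m)$ with area $\delta'/2$, and a flat torus with area $1-\delta'/2$. Cut them along short parallel segments of equal length, away from the singular points, and glue them crosswise. This creates two zeros of order one and a slit torus. By connectedness of the unlabelled stratum, the resulting surface belongs to $\mathcal C_1$ for some labelling.

It remains to place the labels $z_1,z_2$ at the ends of the slit. Any permutation of the zeros of order one is realized by a loop in the unlabelled stratum. Indeed, start from a surface on which these zeros have merged into one, break that zero up with the local model $\prod_i(w-w_i)\,dw$ as in [KZ], and braid the points $w_i$. So every labelling of the zeros of order one occurs in $\mathcal C_1$. ∎

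*Proof of Proposition C.* Almost every $v_0\in\mathcal B$ has the following three properties.

(a) $\operatorname{Re}v_0(\gamma)\ne0$ for every non-zero $\gamma\in H_1(M,\Sigma;\mathbb Z)$.

(b) If $\gamma,\gamma'\in H_1(M,\Sigma;\mathbb Z)$ are linearly independent, then $v_0(\gamma)$ and $v_0(\gamma')$ are not parallel.

(c) After normalizing the area, the forward $g_t$-orbit of $M_{v_0}$ visits each $\mathcal W_{1/k}$, $k\ge2$, at arbitrarily large times.

Properties (a) and (b) exclude countably many proper algebraic subsets. Property (c) follows from ergodicity and Lemma 7.1.

By (a), $M_{v_0}$ has no vertical saddle connection. Given $\delta'$, apply (c) with $1/k<\delta'$ and pull the slit tori back by $g_{-t}$. We obtain slit tori in $M_{v_0}$ of flat proportion greater than $1-\delta'$, whose slits have holonomies $x_j+iy_j$ with $x_j\to0$. There are only finitely many saddle connections of bounded length, and none is vertical. Hence $|y_j|\to\infty$.

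These tori are irrational by (b), because the class of a slit has non-zero boundary and so is independent of every non-zero closed class. Finally, choose angles $\theta_j\to0$ such that $e^{i\theta_j}(x_j+iy_j)$ is vertical, and put $v_j=e^{i\theta_j}v_0$. For large $j$ the surface $M_{v_j}$ is the rotated surface $e^{i\theta_j}M_{v_0}$, and it has the required slit torus. ∎

## 8 Unique ergodicity of the flow

We use Masur's criterion [Ma2]: if the vertical foliation of a translation surface is minimal and its forward $g_t$-orbit returns to a compact set at arbitrarily large times, then that foliation is uniquely ergodic.

**Proposition 8.1.** *For a residual set of $a\in B$, the flow $(\phi^a_t)$ has no saddle connections and is uniquely ergodic.*

*Proof.* A saddle connection of $(\phi^a_t)$ defines a non-zero class $\gamma\in H_1(M,\Sigma;\mathbb Z)$ with $\int_\gamma\eta_a=0$. So outside countably many affine hyperplanes there is none, and the vertical foliation is minimal [Ke].

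Fix a non-empty relatively compact open subset of $\mathcal C_1$. Consider the set of $v\in\mathcal B$ for which the forward $g_t$-orbit of the normalized surface $M_v$ visits it at arbitrarily large times. This is a $G_\delta$ set of full measure, so it is residual. By the Kuratowski–Ulam theorem, for a residual set of $a$ it contains some $v$ with $\operatorname{Re}\omega_v=\eta_a$.

For $a$ in both residual sets, Masur's criterion shows that the foliation defined by $\eta_a$ is uniquely ergodic. In flow boxes, any invariant probability measure of $(\phi^a_t)$ on $M\setminus\Sigma$ is the product of $dt$ with an invariant transverse measure. That transverse measure is a multiple of $|\eta_a|$, so the invariant measure is $\mu$. ∎
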